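\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{The stable congruence class of the Kashaev matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kashaev matrix of an oriented link diagram is a symmetric matrix over~$\Z[2x]$. Its reduced determinant, and its signature for~$|x|<1$, are known by work of Cimasoni--Ferretti and Liu. We identify the matrix itself: up to stable congruence over~$\Z[2x]$ and an explicit correction, it is the trace form of the Hermitian Seifert form. This gives its signature for every real~$x$ and the module that it presents, two questions left open by Liu. For knots, the matrix with its checkerboard grading determines the rational Blanchfield form and yields a complete invariant of algebraic concordance. We also identify the multivariable matrix of Cimasoni--Ferretti--Liu, where the linking numbers contribute a further summand.
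\end{abstract}

\maketitle

\section{Introduction}

Let~$L\subset S^3$ be an oriented link with connected Seifert surface~$F$, and let~$A$ be a matrix of the form~$(\alpha,\beta)\mapsto\lk(\alpha^-,\beta)$ on~$H_1(F)$. The classical abelian invariants of~$L$ can all be read from~$A$. The \emph{Levine--Tristram signature}~$\sigma_L(\omega)$ is the signature at~$t=\omega\in S^1\setminus\{1\}$ of
\[
H(t)=(1-t)A+(1-t^{-1})A^T\,.
\]
The matrix~$tA-A^T$ presents the \emph{Alexander module}~$\mathcal A_L$, and~$\Delta_L(t)=\det(t^{1/2}A-t^{-1/2}A^T)$ is the \emph{Alexander polynomial}. For a knot, $A$ also gives the Blanchfield form and the algebraic concordance class.

Kashaev~\cite{Kas} proposed a route to~$\sigma_L$ that uses nothing but a diagram~$D$. To describe it, we identify a symmetric matrix~$M$ with the quadratic form~$\xi^TM\xi$ and assign a variable to each region of~$D$. Draw a crossing~$c$ with both strands pointing upwards, and write~$\xi_N,\xi_W,\xi_S,\xi_E$ for the variables of the regions above, to the left, below and to the right. (These need not be distinct.) The \emph{Kashaev matrix} is~$\tau_D=\sum_c\sgn(c)\,\tau_c$, where
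\[
\tau_c=(2x^2-1)(\xi_N^2+\xi_S^2)+2\xi_N\xi_S+(\xi_W+\xi_E)^2+2x(\xi_N+\xi_S)(\xi_W+\xi_E)\,.
\]
Its entries lie in~$\Z[z]$, where~$z=2x$. We always set~$z=t^{1/2}+t^{-1/2}$.

\begin{exmp}\label{ex:Hopf}
The two-crossing diagram of the positive Hopf link has writhe~$w(D)=2$ and
\[
\tau_D=\begin{pmatrix}z^2-2&2&z&z\\2&z^2-2&z&z\\z&z&2&2\\z&z&2&2\end{pmatrix}.
\]
Hence~$\sign\tau_D-w(D)$ is~$-2$ for~$|x|<1$, is~$-1$ for~$x=\pm1$, and is~$0$ for~$|x|>1$.
\end{exmp}

Kashaev showed that~$\tau_D$ yields a link invariant up to a version of S-equivalence over~$\Z[x,\frac1{2x+1}]$, and conjectured that~$\sign\tau_D-w(D)=2\sigma_L(\omega)$ at~$t=\omega$. Cimasoni and Ferretti~\cite{CFe} proved this for~$\omega=-1$ and for definite knots. They also showed that deleting two adjacent regions from~$\tau_D$ leaves a matrix of determinant~$\pm\Delta_L^2$. Liu~\cite{Liu} then proved the whole conjecture, and the three authors extended these formulas to colored links~\cite{CFL}. (See also~\cite{CHKT} for a deformation of~$\tau_D$ that computes the Links--Gould invariant.)

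The method of~\cite{Liu,CFL} is to adjoin~$t^{1/2}$ and~$(1-t)^{-1}$, and to recognize~$\tau_D$ as the essential part of the Hermitian matrix of the sum of~$L$ and its reverse. This does not describe~$\tau_D$ over its own ring. Accordingly, Liu points out that the signature for~$|x|>1$ and the~$\Z[2x]$-module presented by~$\tau_D$ remain unexplained. For colored links, invariance in Kashaev's sense is stated as an expectation in~\cite{CFL}.

\medskip

Our main result identifies~$\tau_D$ over~$\Z[z]$. Call two symmetric matrices over a ring~$R$ \emph{stably congruent}, written~$\sim$, if they are related by congruences and by adding or removing direct summands~$\left(\begin{smallmatrix}0&1\\1&r\end{smallmatrix}\right)$ with~$r\in R$. Let~$\Sigma(D)$ be the diagonal matrix of the signs of the crossings, let~$\nu(D)$ be the number of connected components of~$D$ in the plane, and set
\begin{equation}\label{eq:hat}
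\widehat\tau_D=\tau_D\oplus\big(-\Sigma(D)\big)\oplus(0)^{\oplus(\nu(D)-1)}\,.
\end{equation}
This matrix is graded by~$\Z/2$: the regions have degree~$0$ or~$1$ according to a checkerboard coloring, a crossing has the degree of its regions~$W$ and~$E$, and~$z$ has degree~$1$. Multiplying the rows and columns of degree~$1$ by~$z$ produces a matrix~$\widehat\tau_D^{\,\mathrm{ev}}$ over~$\Z[z^2]$.

\begin{thm}\label{thm:main}
For any diagram~$D$ and any Seifert matrix~$A$ of an oriented link, we have
\[
\widehat\tau_D\ \sim\ T(A)\oplus(0)^{\oplus2}\quad\text{over }\Z[z]\,,\qquad\text{where}\quad T(A)=\begin{pmatrix}A+A^T&zA\\zA^T&A+A^T\end{pmatrix}.
\]
The stable congruence can be chosen graded, the two block rows of~$T(A)$ having opposite degrees.
\end{thm}

To state the consequences, let~$\Lk_L$ be the matrix indexed by the components of~$L$ whose off-diagonal entries are the linking numbers and whose rows sum to zero.

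\begin{thm}\label{thm:cons}
Let~$D$ be a diagram of an oriented link~$L$.
\begin{enumerate}
\item For every real~$x$,
\[
\sign\tau_D[x]-w(D)=\begin{cases}2\sigma_L(\omega)&\text{if }|x|<1,\text{ where }2x=\omega^{1/2}+\omega^{-1/2},\\ \sign\Lk_L&\text{if }x=\pm1,\\0&\text{if }|x|>1.\end{cases}
\]
\item If~$D$ is connected, then~$\tau_D$ presents the~$\Z[z]$-module~$\Z[z]^2\oplus\big(\mathcal A_L\otimes_{\Z[t^{\pm1}]}\Z[t^{\pm1/2}]\big)$.
\item Two knots with diagrams~$D,D'$ are algebraically concordant if and only if the nondegenerate parts of~$\widehat\tau_D^{\,\mathrm{ev}}$ and~$\widehat\tau_{D'}^{\,\mathrm{ev}}$ have the same class in the Witt group of~$\Q(z^2)$.
\item Two knots with diagrams~$D,D'$ have isometric rational Blanchfield forms if and only if~$\widehat\tau_D$ and~$\widehat\tau_{D'}$ are graded stably congruent over~$\Q[z]$.
\end{enumerate}
\end{thm}

The first case of~(i) is Liu's theorem, for which we obtain an independent proof. The other statements appear to be new. Note that the conjectured formula loses its factor~$2$ at~$x=\pm1$. Note also that doubling the link only gives access to twice the Witt class of~$H(t)$. This vanishes for the figure-eight knot, whereas the class in~(iii) does not.

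The matrix~$T(A)$ is the trace form of a Hermitian form for the quadratic extension~$\Z[z]\subset\Z[t^{\pm1/2}]$, and this description carries over to several variables. For a~$\mu$-colored link, Section~\ref{sec:prelim} defines a ring~$R$, the trace form~$T_F$ of a C-complex~$F$, the matrix~$\widehat\tau_D$ (a normalization of the one in~\cite{CFL}), and unimodular forms~$B_{jk}$ of rank two. For~$n<0$, we let~$B^{\oplus n}$ stand for~$(-B)^{\oplus|n|}$.

\begin{thm}\label{thm:col}
For any diagram~$D$ and any connected C-complex~$F$ of a colored link~$L_1\cup\dots\cup L_\mu$, we have
\[
\widehat\tau_D\ \sim\ T_F\oplus\bigoplus_{j<k}B_{jk}^{\oplus\lk(L_j,L_k)}\oplus(0)^{\oplus2}\quad\text{over }R\,.
\]
\end{thm}

This contains the signature and nullity formulas of~\cite{CFL}, which cannot see the summands~$B_{jk}$ (Remark~\ref{rem:CFL}). It also confirms the invariance expected there, with stable congruence as the equivalence relation.

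The proof has two steps. We first show that Reidemeister moves change~$\widehat\tau_D$ by stable congruences, with no further localization. We then lay the C-complex flat and transform the Kashaev form of its boundary into~$T_F$. The study of the moves refines that of~\cite{Kas}, the extra variable at each crossing in~\eqref{eq:hat} already occurs in~\cite{Liu}, and we use the expression of~$\tau_D$ through Kauffman's labels found in~\cite{CFe,CFL}.

\medskip

Section~\ref{sec:prelim} sets up the algebra (Section~\ref{sub:alg}), the trace form of a C-complex (Section~\ref{sub:C}) and the colored Kashaev form (Section~\ref{sub:tau}). The two steps above occupy Sections~\ref{sub:moves} and~\ref{sub:flat}, and Theorem~\ref{thm:cons} is derived in Section~\ref{sub:cons}.

\section{Preliminaries}\label{sec:prelim}

We treat all numbers of colors at once. A \emph{$\mu$-colored link} is an oriented link partitioned into nonempty sublinks~$L_1,\dots,L_\mu$, so~$\mu=1$ is the setting of Theorem~\ref{thm:main}.

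\subsection{Coefficients and stable congruence}\label{sub:alg}

Put~$s_j=t_j^{1/2}$, $\delta_j=s_j-s_j^{-1}$ and~$\delta=\delta_1$, and let
\[
\Lambda=\Z[s_1^{\pm1}]\ \text{ if }\mu=1\,,\qquad\Lambda=\Z[s_1^{\pm1},\dots,s_\mu^{\pm1},\delta_1^{-1},\dots,\delta_\mu^{-1}]\ \text{ if }\mu\ge2\,.
\]
Let~$R\subset\Lambda$ be the subring fixed by the involution~$\overline{s_j}=s_j^{-1}$. For~$\mu=1$ we drop the index, and~$R=\Z[z]$. In the fraction field of~$\Lambda$, set
\[
\Tr f=f+\bar f\,,\qquad\re f=\tfrac12\Tr f\,,\qquad I(f)=(f-\bar f)/\delta=\Tr(f/\delta)\,,
\]
so that~$f=\re f+\frac\delta2I(f)$. We have~$I(\Lambda)\subset R$ and~$I(s_1)=1$, hence~$\Lambda=R\oplus Rs_1$, with~$I$ as second coordinate. A \emph{variable in~$\Lambda$} means a pair of variables in~$R$. The elements~$r_j=\delta/\delta_j=1/I(s_j)$ are units of~$R$. We also write
\[
x_j=\re s_j\,,\qquad x_{jk}=\re(s_js_k)\,,\qquad x'_{jk}=\re(s_j/s_k)=x_jx_k-\tfrac14\delta_j\delta_k\,.
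\]
Since~$r_js_j-s_1=r_jx_j-x_1$ is fixed by the involution,
\begin{equation}\label{eq:half}
r_jx_j\pm x_1\in R\,.
\end{equation}

A \emph{form} is a quadratic form whose symmetric matrix has entries in~$R$. Stable congruence preserves cokernels. After evaluation in~$\R$ it preserves signature and nullity, and over a field of characteristic zero it preserves the Witt class of the nondegenerate part. The following standard reduction will be called \emph{eliminating the multipliers}~$\eta_i$.

\begin{lem}\label{lem:elim}
Let~$q=q_0(\xi)+2\sum_{i=1}^n\eta_i\ell_i(\xi)$ be a form in variables~$\xi,\eta$, where~$\ell_1,\dots,\ell_n$ are part of a basis of the linear forms in~$\xi$. Then~$q$ is stably congruent to the restriction of~$q_0$ to~$\{\ell_1=\dots=\ell_n=0\}$.
\end{lem}

\begin{proof}
By induction, assume that~$n=1$. In coordinates~$(\ell,\xi')$, write~$q_0=r\ell^2+2\ell\,\ell'(\xi')+q_0(0,\xi')$. With~$\eta'=\eta+\ell'(\xi')$ we get~$q=(2\eta'\ell+r\ell^2)+q_0(0,\xi')$.
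\end{proof}

For instance, if~$B$ is unimodular then~$B\oplus(-B)\sim0$: in~$B(\eta+\xi)-B(\eta)$, the coordinates of~$\eta$ are multipliers imposing~$\xi=0$. For~$j\ne k$, we define
\[
B_{jk}(\phi)=r_jr_k\Tr\big((s_j/s_k)\,\phi^2\big)\,,\qquad\phi\in\Lambda\,.
\]
In the basis~$1,s_1$, this form has determinant~$(r_jr_k\delta)^2$, a unit. Conjugation shows that~$B_{jk}\cong B_{kj}$.

For~$\mu=1$, give~$s$ the degree~$1\in\Z/2$, so that~$I$ shifts degrees by one. A form is \emph{graded} if its variables carry degrees making it homogeneous of degree~$0$. In a \emph{graded stable congruence}, all changes of variables are homogeneous and all added summands are graded. We also allow the degree of a zero summand to be changed. Lemma~\ref{lem:elim} holds in this setting for homogeneous bases.

Finally, we recall Jacobson's theorem~\cite{Jac}. For a quadratic extension of fields of characteristic zero, the map~$h\mapsto\Tr\circ h$ from nonsingular Hermitian forms to symmetric forms is injective on isometry classes and on Witt classes.

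\subsection{The trace form of a C-complex}\label{sub:C}

We follow~\cite{CFl}. A \emph{C-complex} for~$L$ is a union~$F=F_1\cup\dots\cup F_\mu$ of Seifert surfaces for the~$L_j$ (possibly disconnected, without closed components) that meet only in clasps and have no triple points. We assume that~$F$ is connected; such a C-complex always exists. For~$\varepsilon\in\{\pm1\}^\mu$, set~$A^\varepsilon(\alpha,\beta)=\lk(\alpha^\varepsilon,\beta)$ on~$H_1(F)$. Here, a cycle passing from one surface to another runs along the clasp arc, and~$\alpha^\varepsilon$ is~$\alpha$ pushed off each~$F_j$ in the normal direction~$\varepsilon_j$. On~$H_1(F;\Lambda)$, consider the Hermitian form
\begin{equation}\label{eq:h}
h(\alpha,\beta)=\sum_\varepsilon\Big(\prod_{j}\frac1{1-t_j^{\varepsilon_j}}\Big)A^\varepsilon(\alpha,\bar\beta)\,.
\end{equation}
The matrix~$H=\prod_j(1-t_j)(1-t_j^{-1})\cdot h$ is the one whose signature and nullity on~$(S^1\setminus\{1\})^\mu$ are the multivariable signature and nullity of~$L$. The \emph{trace form} of~$F$ is the symmetric~$R$-bilinear form~$T_F=\Tr\circ h$ on~$H_1(F;\Lambda)$.

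For~$\mu=1$, we have~$h=(sA-s^{-1}A^T)/\delta$, and therefore
\begin{equation}\label{eq:T}
T_F(\alpha,\beta)=I\big(\alpha^T(sA-s^{-1}A^T)\bar\beta\,\big)\in R\,.
\end{equation}
If~$(e_i)$ is the chosen basis of~$H_1(F)$, the matrix of~$T_F$ in the basis~$(se_i),(e_i)$ is~$T(A)$. Multiplication by~$s$ is an isometry of odd degree, so it does not matter which block of~$T(A)$ has degree~$0$.

\subsection{The Kashaev form of a colored diagram}\label{sub:tau}

At a crossing~$c$, let~$j$ be the color of the strand coming from the lower left and~$k$ that of the other strand. Set
\begin{equation}\label{eq:tauc}
\begin{split}
\tau_c={}&x_{jk}(\xi_N^2+\xi_S^2)+x'_{jk}(\xi_W^2+\xi_E^2)+2(\xi_N\xi_S+\xi_W\xi_E)\\
&+2x_j(\xi_N\xi_W+\xi_S\xi_E)+2x_k(\xi_N\xi_E+\xi_S\xi_W)\,,
\end{split}
\end{equation}
and~$\tau_D=\sum_c\sgn(c)\,r_jr_k\,\tau_c$. This is Kashaev's matrix for~$\mu=1$, and in general it is~$1-x_1^2$ times the matrix of~\cite{CFL}. We define~$\widehat\tau_D$ by~\eqref{eq:hat}, where~$\Sigma(D)$ now lists the signs of the \emph{monochromatic} crossings only. Expanding a square gives
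\begin{equation}\label{eq:square}
\tau_c=\re(uf_c^2)\,,\qquad\text{where }u=s_j/s_k\text{ and }f_c=\xi_W+s_k\xi_N+s_j^{-1}\xi_S+u^{-1}\xi_E\,.
\end{equation}
The next lemma is essentially the factorization of~$\tau_D$ given in~\cite[Proposition~3.1]{CFe} and~\cite{CFL}.

\begin{lem}
The entries of~$\tau_D$ lie in~$R$.
\end{lem}

\begin{proof}
To an edge of color~$j$ between regions with variables~$\xi,\xi'$, assign~$r_j\big(x_j(\xi^2+\xi'^2)+2\xi\xi'\big)$. Then~$r_jr_kI(uf_c^2)$ is the sum over the two outgoing edges at~$c$ minus the sum over the two incoming ones. So~$\sum_cr_jr_kI(uf_c^2)=0$. Adding~$\delta/2$ times this identity to~$\tau_D$ replaces each~$\sgn(c)\tau_c$ by~$uf_c^2$ or~$-\overline{uf_c^2}$. The entries of~$\tau_D$ thus lie in~$\Lambda$, and they are fixed by the involution.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

Throughout this section, all stable congruences are graded when~$\mu=1$. We use the same letter for a region and its variable.

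\subsection{Reidemeister moves}\label{sub:moves}

\begin{prop}\label{prop:inv}
The stable congruence class of~$\widehat\tau_D$ depends only on the colored link.
\end{prop}

\begin{proof}
The oriented Reidemeister moves are generated by those of types I and II together with the positive braid relation~$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ \cite[Theorem~1.2]{Pol}. It suffices to treat these moves, with arbitrary colors.

\smallskip\noindent\emph{Type I.} The new region~$m$ lies to the left or right of the new crossing. Let~$a$ be the opposite region and~$b=\xi_N=\xi_S$. By~\eqref{eq:square}, the form~$\tau_D$ gains the term~$\sgn(c)\,r_j^2(m+a+2x_jb)^2$. After a change of the variable~$m$, this is a direct summand~$(\sgn c)$. It cancels the new entry of~$-\Sigma(D)$, which has the same degree.

\smallskip\noindent\emph{Type II.} Let~$m$ be the new bigon, and let~$p,p'$ be the regions opposite to it at the two new crossings. These crossings have opposite signs and the same degree, so their entries in~$\Sigma(D)$, if any, cancel. The bigon is in position~$N$ or~$S$ at both crossings, or in position~$W$ or~$E$ at both. Moreover, the coefficient of a product of adjacent regions in~\eqref{eq:tauc} depends only on the color of the strand that does not separate them. Hence the two expressions~\eqref{eq:tauc} differ only by the substitution of~$p'$ for~$p$, and the move adds
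\[
\pm r_jr_k\,(p-p')(2m+\ell)\,,
\]
where~$\ell$ is linear and does not involve~$m$. If the two strands were in the same connected component of the diagram, then~$p$ and~$p'$ are distinct regions. Eliminating the multiplier~$m$ identifies them and restores the old form. Otherwise, $p=p'$, so~$m$ spans a new zero summand, while~$\nu(D)$ drops by one.

\smallskip\noindent\emph{Type III.} Let~$D$ contain~$\sigma_1\sigma_2\sigma_1$ and let~$D'$ contain~$\sigma_2\sigma_1\sigma_2$. Number the strands from left to right at the bottom, and let~$u_i\in\{s_1,\dots,s_\mu\}$ be the variable given by the color of strand~$i$. In this paragraph, $\{i,j,k\}=\{1,2,3\}$. Set~$g=u_1u_2u_3$ and~$\rho=1/\big(I(u_1)I(u_2)I(u_3)\big)\in R^\times$. The crossing of strands~$i$ and~$j$ then has weight~$\rho I(u_k)$ in~$\tau_D$.

Label the central triangle of~$D$ and the six surrounding regions so that~$(\xi_N,\xi_W,\xi_S,\xi_E)$ is
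\[
(m,b_2,a_3,b_1)\,,\qquad(b_3,m,b_1,a_2)\,,\qquad(a_1,b_2,m,b_3)
\]
at the crossings of strands~$12$, $13$ and~$23$, respectively. The local picture of~$D'$ is obtained by a half turn and a reversal of all orientations. Its contribution is therefore obtained by exchanging~$a_i$ with~$b_i$ and replacing~$m$ by the new triangle~$m'$. Put
\begin{align*}
e_1&=I(u_1)\re(u_2u_3)\,,&e_2&=I(u_2)\re(u_1/u_3)\,,&e_3&=I(u_3)\re(u_1u_2)\,,\\
e'_1&=I(u_1)\re(u_2/u_3)\,,&e'_2&=I(u_2)\re(u_1u_3)\,,&e'_3&=I(u_3)\re(u_1/u_2)\,.
\end{align*}
The addition formula~$I(ff')=I(f)\re f'+I(f')\re f$ gives~$e_1+e_2+e_3=I(g)$ and~$e'_j+e'_k-e_i=I(g/u_i^2)$. With~$\zeta=\sum_i(g^{-1}u_ia_i+u_i^{-1}b_i)$, formula~\eqref{eq:tauc} shows that the three crossings contribute
\[
\rho\big(I(g)m^2+2mI(g\zeta)+P(a,b)\big)\qquad\text{and}\qquad\rho\big(I(g)m'^2-2m'I(\zeta)+P(b,a)\big)
\]
to~$\tau_D$ and~$\tau_{D'}$, where
\[
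P(a,b)=\sum_i\big(e_ia_i^2+(e'_j+e'_k)b_i^2\big)+2\sum_{i<j}I(u_k)b_ib_j+2\sum_{i\ne j}I(u_i)\re(u_j)a_ib_j\,.
\]
It follows that
\[
P(a,b)-P(b,a)=\sum_iI(g/u_i^2)(b_i^2-a_i^2)+2\sum_{i<j}I(u_k)(b_ib_j-a_ia_j)+2\sum_{i\ne j}I(u_i/u_j)a_ib_j=I(g\zeta^2)\,.
\]
These are polynomial identities, so they persist if some of the six regions coincide. Writing~$Q$ for the restriction of~$\tau_{D'}$ to~$m'=0$, we obtain
\[
\tau_D=Q+\rho I\big(g(m+\zeta)^2\big)\,,\qquad\tau_{D'}=Q+\rho\big(I(g)m'^2-2m'I(\zeta)\big)\,.
\]
Now let~$C(\phi)=\rho I(g\phi^2)$, with~$\phi$ a new variable in~$\Lambda$. The substitution~$\phi=f+m'g^{-1}$ turns~$\tau_{D'}\oplus C$ into
\[
Q+\rho I(gf^2)+2\rho\,m'I(f-\zeta)\,.
\]
Eliminating the multiplier~$m'$ imposes~$f=m+\zeta$ with~$m\in R$. Thus~$\tau_D\sim\tau_{D'}\oplus C$, and it remains to show that~$\Sigma(D)\sim\Sigma(D')\oplus C$.

If~$\mu\ge2$, then~$\pi=\prod_i(1+u_i)$ is a unit of~$\Lambda$ and~$g\bar\pi=\pi$. In the basis~$\bar\pi,s_1\bar\pi$, the matrix of~$C$ is~$\rho\pi\bar\pi\left(\begin{smallmatrix}0&1\\1&2x_1\end{smallmatrix}\right)$. Hence~$C\sim0$, and clearly~$\Sigma(D)\cong\Sigma(D')$.

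If~$\mu=1$, then~$g=s^3$ and~$\rho=1$. Writing~$\phi=s^{-1}\phi_1+s^{-2}\phi_2$, we get~$C=\phi_1^2-\phi_2^2$. If~$m$ has degree~$d$, so does~$\phi$; hence~$\phi_1$ has degree~$d+1$ and~$\phi_2$ has degree~$d$. The three positive crossings have degrees~$d+1,d,d+1$ in~$D$ and~$d,d+1,d$ in~$D'$. So~$\Sigma(D)\sim\Sigma(D')\oplus C$ as graded forms.
\end{proof}

\subsection{Flat C-complexes}\label{sub:flat}

A C-complex consists of discs and neighborhoods of clasps, joined by bands. Place the discs and clasps side by side along the plane, with positive sides up. Each band then carries a number of full twists, which we trade for curls. After adding pairs of opposite curls if necessary, we reach a \emph{flat} position. By this we mean that the projection is an orientation-preserving immersion on each~$F_j$, and that the resulting diagram~$D$ of~$L$ has regions of three kinds:
\begin{enumerate}
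\item \emph{outer regions}, which are not covered by~$F$;
\item \emph{discs}, which are covered once and thus have a color;
\item squares and bigons, which are covered twice. A square is a \emph{band crossing}, where one band passes over another, and a bigon is the image of a clasp.
\end{enumerate}
In coordinates~$(X,Y,Z)$, a clasp of sign~$\kappa=\pm1$ is modeled as follows. For a small~$\epsilon>0$, the surface~$F_j$ arrives from the west in the plane~$Z=\kappa\epsilon Y$, and~$F_k$ arrives from the east in the plane~$Z=-\kappa\epsilon Y$. They meet in a segment of the~$X$-axis, and both crossings of the bigon have sign~$\kappa$.

The complex~$F$ deformation retracts onto a connected graph~$G$ with one vertex per disc, one edge per clasp and two edges per band crossing. The faces of the projection~$\overline G$ of~$G$ are the outer regions. Orient the edges arbitrarily at clasps. At a band crossing, orient them so that, after a rotation, the upper edge~$\gamma$ points east and the lower edge~$\gamma'$ points north.

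Let~$a$ be a function on the outer regions. At a band crossing, it has four values, named after the corners of the square. Consider the condition
\begin{equation}\label{eq:flow}
a_{SE}+a_{NW}-a_{NE}-a_{SW}=0\,.
\end{equation}
If it holds at all band crossings, then the differences (left value minus right value) along the edges form a cycle~$\partial a$ of~$G$. Every cycle of~$G$ arises this way, from its winding number function, and~$a$ is unique up to a constant. Furthermore, the left-hand sides of~\eqref{eq:flow} are part of a basis of the linear forms in~$a$. Indeed, $\overline G$ is obtained from the connected graph~$G$ by identifying~$n$ pairs of points, and these linear forms give the surjection in the exact sequence
\[
0\to H_1(G)\to H_1(\overline G)\to\Z^n\to0\,.
\]

An edge~$\gamma$ has a tail~$\gamma^-$ and a head~$\gamma^+$, where it leaves and enters a disc. For such an end~$e$, let~$\hat a_e$ be the mean of the values of~$a$ on its two sides. For a chain~$\beta$, set~$\beta_{\gamma^\mp}=\pm\beta_\gamma$, the flow out of the disc at that end. For a disc~$d$ and cycles~$\alpha=\partial a$ and~$\beta$, define
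\[
\iota_d(\alpha,\beta)=\sum_{e\in d}\hat a_e\,\beta_e\,.
\]
This does not depend on the choice of~$a$. It is skew-symmetric: if~$\beta=\partial a'$, then~$\iota_d(\alpha,\beta)+\iota_d(\beta,\alpha)$ is the sum of the increments of~$aa'$ around~$d$.

\begin{lem}\label{lem:h}
Let~$\alpha\in H_1(G;\Lambda)$, and set~$y=\re\alpha$ and~$v=I(\alpha)$. Then
\begin{equation}\label{eq:TF}
T_F(\alpha,\alpha)=2\sum_{\text{band crossings}}\re(\alpha_\gamma\overline{\alpha_{\gamma'}})-2\sum_{\text{clasps}}\frac{\kappa\,x'_{jk}}{\delta_j\delta_k}\,\alpha_\gamma\overline{\alpha_\gamma}-2\sum_{\text{discs}}r_jx_j\,\iota_d(v,y)\,,
\end{equation}
where~$j,k$ denote the colors of the clasp, respectively~$j$ that of the disc~$d$.
\end{lem}

\begin{proof}
We claim that for integral cycles~$\alpha=\partial a$ and~$\beta$,
\begin{equation}\label{eq:Aeps}
A^\varepsilon(\alpha,\beta)=\sum_{\text{band crossings}}\frac{\alpha_\gamma\beta_{\gamma'}+\alpha_{\gamma'}\beta_\gamma}2+\sum_{\text{clasps}}\kappa\,\frac{1-\varepsilon_j\varepsilon_k}4\,\alpha_\gamma\beta_\gamma+\sum_{\text{discs}}\frac{\varepsilon_j}2\,\iota_d(\alpha,\beta)\,.
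\end{equation}
The linking number is half the signed count of the crossings between~$\alpha^\varepsilon$ and~$\beta$. We compute it twice, displacing~$\alpha^\varepsilon$ slightly to the left and then to the right of all edges, and take the average. The band crossings give the first sum.

Over a disc of color~$j$, the cycle~$\alpha^\varepsilon$ lies entirely above or entirely below~$\beta$. The signed count there is~$\varepsilon_j$ times the total variation of the winding number of~$\alpha^\varepsilon$ along~$\beta$. At an end~$e$, the cycle~$\beta$ sees one of the two neighboring values of~$a$ for one displacement and the other value for the other. This gives the third sum.

Along a clasp, let~$n_j,n_k$ be the positive normals. The push-off direction moves from~$\varepsilon_jn_j$ through~$\varepsilon_jn_j+\varepsilon_kn_k$ to~$\varepsilon_kn_k$. If~$\varepsilon_j=\varepsilon_k$, it stays nearly vertical and no crossing appears. Otherwise, it makes half a turn about the~$X$-axis, right-handed if~$\kappa=1$ and left-handed if~$\kappa=-1$. This creates two crossings of sign~$\kappa$ for one displacement and none for the other, which proves~\eqref{eq:Aeps}.

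Now insert~\eqref{eq:Aeps} in~\eqref{eq:h}. The weights~$(1-t_j)^{-1}$ and~$(1-t_j^{-1})^{-1}$ have sum~$1$ and difference~$-2x_j/\delta_j$. So the weighted sum over~$\varepsilon$ amounts to replacing each~$\varepsilon_j$ by~$-2x_j/\delta_j$. The lemma follows from~$T_F(\alpha,\alpha)=2h(\alpha,\alpha)$, from~$\iota_d(\alpha,\bar\alpha)=\delta\,\iota_d(v,y)$, and from~$x'_{jk}=x_jx_k-\frac14\delta_j\delta_k$.
\end{proof}

\begin{prop}\label{prop:flat}
For the diagram~$D$ of a flat C-complex~$F$, we have
\[
\tau_D\sim T_F\oplus\bigoplus_{\text{clasps}}\kappa B_{jk}\oplus(0)^{\oplus2}\,.
\]
\end{prop}

\begin{proof}
We use the letter~$a$ for outer regions, $b$ for discs, and~$m$ for squares and bigons. The surfaces lie to the left of their boundaries. So at each crossing of~$D$, the region~$W$ is doubly covered, $E$ is outer, and~$N,S$ are discs. If~$b$ has color~$j$ and~$b'$ has color~$k$, then~\eqref{eq:tauc} reads
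\begin{equation}\label{eq:flatc}
\tau_c=x_{jk}(b^2+b'^2)+x'_{jk}(a^2+m^2)+2(bb'+am)+2x_k(ab+mb')+2x_j(ab'+mb)\,,
\end{equation}
whichever strand comes from the lower left.

\smallskip\noindent\emph{Step 1: removing the squares.} At a band crossing, the corners~$SE$ and~$NW$ are positive crossings of~$D$, and the other two are negative. By~\eqref{eq:flatc}, the variable~$m$ of the square occurs only in the term~$2r_jr_km(a_{SE}+a_{NW}-a_{NE}-a_{SW})$. We eliminate all these multipliers. From now on, $a$ satisfies~\eqref{eq:flow}, and we set~$v=\partial a$.

For an edge~$\gamma$ running from a disc~$b$ of color~$j$ to a disc~$b'$ of color~$k$ (with~$j=k$ at a band crossing), put
\[
\theta_\gamma=r_k(b'+x_k\hat a_{\gamma^+})-r_j(b+x_j\hat a_{\gamma^-})\,.
\]
In the next two steps, we introduce one new variable~$p_\gamma$ for each edge, and write
\[
\alpha_\gamma=p_\gamma+s_1v_\gamma\,,\qquad y_\gamma=\re\alpha_\gamma=p_\gamma+x_1v_\gamma\,.
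\]

\smallskip\noindent\emph{Step 2: band crossings.} Let the upper band have color~$j$ and discs~$b_W,b_E$, and let the lower band have color~$k$ and discs~$b'_S,b'_N$. Set~$\beta=b_E-b_W$ and~$\beta'=b'_N-b'_S$. We have~$v_\gamma=a_{NE}-a_{SE}$ and~$v_{\gamma'}=a_{SW}-a_{SE}$, hence
\[
\theta_\gamma=r_j(\beta-x_jv_{\gamma'})\,,\qquad\theta_{\gamma'}=r_k(\beta'+x_kv_\gamma)\,.
\]
By~\eqref{eq:flatc} and~\eqref{eq:flow}, the four corners contribute
\[
2r_jr_k\big(x'_{jk}v_\gamma v_{\gamma'}-\beta\beta'-x_kv_\gamma\beta+x_jv_{\gamma'}\beta'\big)=-\tfrac12\delta^2v_\gamma v_{\gamma'}-2\theta_\gamma\theta_{\gamma'}\,.
\]
Add a summand~$2\eta\eta'$, and substitute~$\eta=y_\gamma+\theta_{\gamma'}$ and~$\eta'=y_{\gamma'}+\theta_\gamma$. By~\eqref{eq:half}, this is an invertible change of variables over~$R$ from~$(\eta,\eta')$ to~$(p_\gamma,p_{\gamma'})$. The contribution becomes
\begin{equation}\label{eq:band}
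2\re(\alpha_\gamma\overline{\alpha_{\gamma'}})+2y_\gamma\theta_\gamma+2y_{\gamma'}\theta_{\gamma'}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: clasps.} These occur only if~$\mu\ge2$, so~$\delta$ is a unit of~$\Lambda$. Fix a clasp of sign~$\kappa$ whose edge runs from~$b$ (color~$j$) to~$b'$ (color~$k$). We omit the index~$\gamma$, and write~$B=B_{jk}$ and~$u=s_j/s_k$. The two adjacent outer regions have values~$\hat a\pm v/2$. By~\eqref{eq:square} and~\eqref{eq:flatc}, the two crossings contribute
\[
\kappa B(f)+\tfrac12\kappa r_jr_kx'_{jk}v^2\,,\qquad\text{where }f=m+s_kb+s_j^{-1}b'+u^{-1}\hat a\,.
\]
Note that~$r_jr_kI(f)=r_jb-r_kb'+(r_jx_j-r_kx_k)\hat a=-\theta$.

Add a summand~$2\eta n+\kappa B(s_1)n^2$ in new variables~$\eta,n$, and substitute
\[
\eta=r_jr_k\big(y+\kappa\Tr(us_1f)\big)\,.
\]
Since~$uf-v/2$ has coefficients in~$\Lambda$, the bracket equals~$p+(1+\kappa)x_1v$ plus a linear form over~$R$ in the old variables. This is therefore an invertible change of variables over~$R$ from~$\eta$ to~$p$. With~$f_1=f+ns_1$, we have~$r_jr_kn=\theta+r_jr_kI(f_1)$, and the contribution becomes
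\[
\kappa B(f_1)+2r_jr_k\,yI(f_1)+\tfrac12\kappa r_jr_kx'_{jk}v^2+2y\theta\,.
\]
We complete the square by setting~$\phi=f_1+\kappa y/(u\delta)$. The linear form
\[
\hat a+\frac{\kappa y}\delta=\Big(\hat a-\frac v2\Big)+\frac\kappa\delta\big(p+s_1^\kappa v\big)
\]
has coefficients in~$\Lambda$. So~$\phi$ is a free variable in~$\Lambda$ that replaces~$m+ns_1$. Since
\[
\kappa B(\phi)=\kappa B(f_1)+2r_jr_k\,yI(f_1)+\frac{2\kappa x'_{jk}}{\delta_j\delta_k}y^2\qquad\text{and}\qquad\alpha\bar\alpha=y^2-\tfrac14\delta^2v^2\,,
\]
the contribution of the clasp is now
\begin{equation}\label{eq:clasp}
\kappa B(\phi)-\frac{2\kappa x'_{jk}}{\delta_j\delta_k}\,\alpha\bar\alpha+2y\theta\,.
\end{equation}

\smallskip\noindent\emph{Step 4: removing the discs.} The form is now the sum of the expressions~\eqref{eq:band} and~\eqref{eq:clasp}. The terms~$\kappa B_{jk}(\phi)$ split off. The variables~$b$ occur only in
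\[
2\sum_\gamma y_\gamma\theta_\gamma=-2\sum_dr_jb_d\sum_{e\in d}p_e-2\sum_dr_jx_j\sum_{e\in d}\hat a_ey_e\,,
\]
where~$j$ is the color of~$d$ and we have used that~$v$ is a cycle. The linear forms~$\sum_{e\in d}p_e$ add up to zero. As~$G$ is connected, any family omitting one of them is part of a basis. The variables~$r_jb_d$ thus provide one zero summand, together with multipliers that force~$p$ to be a cycle.

After eliminating these, $\alpha=p+s_1v$ ranges over~$H_1(G;\Lambda)$, and the remaining form is exactly~\eqref{eq:TF}. It does not change when a constant is added to~$a$, which gives the second zero summand.

For~$\mu=1$ there are no clasps, and every substitution is homogeneous: $a,m,v$ have one degree, while~$b,\theta,\eta,\eta',p,\alpha$ have the other.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:col}]
Isotope~$F$ into flat position. By Proposition~\ref{prop:inv}, we may assume that~$D$ is the resulting diagram, which is connected. Its monochromatic crossings come in groups of four of the same degree, two of each sign, so~$\Sigma(D)\sim0$. Band crossings do not contribute to linking numbers, so the signs of the clasps between~$F_j$ and~$F_k$ add up to~$\lk(L_j,L_k)$. Theorem~\ref{thm:col} now follows from Proposition~\ref{prop:flat} and~$B_{jk}\oplus(-B_{jk})\sim0$. Theorem~\ref{thm:main} is the case~$\mu=1$, where~$T_F=T(A)$ and all steps were graded.
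\end{proof}

\begin{rem}\label{rem:CFL}
Evaluate at~$s_j=\omega_j^{1/2}$, with~$\omega\in(S^1\setminus\{1\})^\mu$. Then~$T_F$ is the real form underlying a positive multiple of~$H(\omega)$, and~$B_{jk}$ has negative determinant, hence signature zero. This recovers the signature and nullity formulas of~\cite{CFL}. By Jacobson's theorem, $\widehat\tau_D$ and the linking numbers also determine the Witt class of~$H$ itself over~$\Q(s_1,\dots,s_\mu)$. We do not prove a graded statement for~$\mu\ge2$, so in that case we do not descend to~$\Q(t_1,\dots,t_\mu)$.
\end{rem}

\subsection{Signatures, modules and concordance}\label{sub:cons}

From now on, $\mu=1$.

\begin{proof}[Proof of Theorem~\ref{thm:cons}~(i)]
By Theorem~\ref{thm:main}, the left-hand side is the signature of~$T(A)$ at~$z=2x$. For~$|z|<2$, the evaluation identifies~$\Lambda\otimes_R\R$ with~$\mathbb C$, and~$T(A)$ with twice the real part of the Hermitian form~$H(\omega)/|1-\omega|^2$. Its signature is~$2\sigma_L(\omega)$.

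For~$|z|>2$, choose a real~$s$ with~$s+s^{-1}=z$. The subspaces~$\{(\xi,-s\xi)\}$ and~$\{(\xi,-s^{-1}\xi)\}$ are complementary and totally isotropic, so the signature vanishes.

The forms at~$z=2$ and~$z=-2$ are congruent. At~$z=2$, the value of~$T(A)$ on~$(\xi+\eta,-\eta)$ is
\[
\xi^T(A+A^T)\xi+2\eta^T(A-A^T)\xi\,.
\]
By Lemma~\ref{lem:elim} over~$\R$, its signature is that of~$A+A^T$ on~$\ker(A-A^T)$. This kernel is spanned by the components of~$\partial F$, whose sum is zero in~$H_1(F)$. On these generators, the Seifert form is therefore given by~$\Lk_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}~(ii)]
Theorem~\ref{thm:main} gives~$\coker\tau_D\cong R^2\oplus\coker T(A)$. The pairing~$(f,f')\mapsto I(f\bar f')$ is unimodular on the~$R$-module~$\Lambda$. By~\eqref{eq:T}, it identifies the adjoint of~$T(A)$ with the endomorphism~$sA-s^{-1}A^T$ of the row vectors~$\Lambda^n$. The cokernel of the latter is~$\mathcal A_L\otimes\Lambda$ or its conjugate, depending on conventions, and the two are isomorphic over~$R$.
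\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}~(iii)]
The matrix~$\widehat\tau_D^{\,\mathrm{ev}}$ is the restriction of~$\widehat\tau_D$ to the even part of the underlying graded module. The even part of~$\Lambda$ is~$\Z[t^{\pm1}]$. So the even part of~$T(A)$ is the trace form of
\[
h=\frac{tA-A^T}{t-1}
\]
for the extension~$\Z[z^2]\subset\Z[t^{\pm1}]$. Once~$z^2$ is inverted, a graded stable congruence restricts to a stable congruence of even parts. By Theorem~\ref{thm:main}, the Witt class of~$\widehat\tau_D^{\,\mathrm{ev}}$ is thus~$\Tr[h]$.

We have~$[h]=[H]$, because~$H=(1-t)(1-t^{-1})h$, and~$\Tr$ is injective by Jacobson's theorem. Finally, $A\mapsto[H]$ is an injective homomorphism from the algebraic concordance group to the Witt group of Hermitian forms over~$\Q(t)$; see~\cite{Lev} for the passage from integral to rational Seifert forms and~\cite{Lit} for the rest.
\end{proof}

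\begin{proof}[Proof of Theorem~\ref{thm:cons}~(iv)]
By Trotter~\cite{Tro}, knots with isometric rational Blanchfield forms have Seifert matrices that are S-equivalent over~$\Q$. A rational congruence of~$A$ induces a graded congruence of~$T(A)$. Under an elementary enlargement of~$A$, the form~$T(A)$ gains four variables, and two of them are multipliers forcing the other two to vanish. Together with Theorem~\ref{thm:main}, this proves one implication.

For the converse, consider the principal ideal domain~$P=\Q[t^{\pm1},(t^2-1)^{-1}]$. It is an unramified quadratic extension of its fixed ring~$P_0=\Q[z^2,z^{-2},(z^2-4)^{-1}]$. Since the Alexander polynomial of a knot does not vanish at~$\pm1$, the rational Blanchfield form is the linking form~$(M,\lambda)$ over~$P$ presented by~$h$, up to sign and conjugation conventions. The trace pairing on~$P$ is unimodular, so the linking form over~$P_0$ presented by~$\Tr\circ h$ is~$(M,\Tr\circ\lambda)$. As in the proof of~(iii), the graded stable congruence class of~$\widehat\tau_D$ determines the stable congruence class of~$\Tr\circ h$ over~$P_0$. Hence it determines~$(M,\Tr\circ\lambda)$.

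By Milnor's classification~\cite{Mil}, $(M,\lambda)$ is determined up to isometry by the nonsingular Hermitian forms over~$P/(p)$ that~$p^n\lambda$ induces on
\[
\ker p^n\big/\big(\ker p^{n-1}+p\ker p^{n+1}\big)\,,
\]
where~$p$ runs over the primes of~$P_0$ and~$n\ge1$. Their trace forms are obtained from~$\Tr\circ\lambda$ by the same construction. If~$P/(p)$ is a field, these trace forms determine the Hermitian forms by Jacobson's theorem. Otherwise, $P/(p)$ is a product of two fields exchanged by the involution, and the rank suffices.
\end{proof}

\begin{rem}
We make no claim that~(iv) holds over~$\Z$. The matrices~$T(A)$ and~$T(A^T)$ are graded congruent, so even the integral class of~$\widehat\tau_D$ is unchanged when one summand of a connected sum is reversed.
\end{rem}

\end{document}
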